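\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\G}{{\mathscr G}_f}
\newcommand{\Hb}{{\mathscr H}''_f}
\newcommand{\Ht}{\widetilde{\mathscr H}''_f}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dd}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\nut}{\widetilde{\nu}_{f,\alpha}}
\newcommand{\delt}{\widetilde{\delta}_{\alpha}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip\noindent\ignorespaces}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }

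\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large An Elementary Proof of the Length Formula for $\D_Xf^{-\al}$}
\bigskip\bigskip
{\narrower\small\noindent
{\bf Abstract.} For a holomorphic germ $f$ with an isolated singularity and a rational number $\al$, M.~Saito expressed the length of $\D_Xf^{-\al}$ in terms of the saturated Brieskorn lattice. We prove his formula by a direct calculation in the local ring. We assume only the classical properties of the $V$-filtration on the Gauss-Manin system and Kashiwara's description of the $\D$-modules supported at a point. Intersection complexes, the Riemann-Hilbert correspondence, and Bernstein-Sato polynomials are not needed.\par}

\sect{Introduction}
Let $(X,0)=(\C^n,0)$ with $n\ges2$, and put $\OO:=\OO_{X,0}$, $\D:=\D_{X,0}$. Let $f\in\OO$ have an isolated singularity at $0$, with $f(0)=0$. We write $\Hb$ for its {\it Brieskorn lattice,} $\G$ for its {\it Gauss-Manin system,} and $V$ for the $V$-filtration on $\G$, see 1.1 below. For $\al\in\Q$, put
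$$N:=\dd_tt-\al,\qquad\Ht:=\textstyle\sum_{j\ges0}(\dd_tt)^j\Hb\subset\G,$$
$$\nut:=\dim_{\C}{\rm Im}\bigl(\Gr_V^{\al}\Ht\to\Gr_V^{\al}\G/N\Gr_V^{\al}\G\bigr).\leqno(1)$$
Let $Z_1,\dots,Z_{r_f}$ be the irreducible components of the germ $Z:=f^{-1}(0)$. Let $\delt$ be $1$ for $\al\in\Z_{>0}$, and $0$ for all other $\al$. Denoting by $\ell$ the length of a $\D$-module, we give a short proof of the following result.

\head{Theorem 1} (M.~Saito \cite[Thm.\,1]{Sa22}). {\it For every $\al\in\Q$ we have
$$\ell(\D f^{-\al})=\nut+r_f\delt+1.\leqno(2)$$
More precisely, $\D f^{-\al}$ has $\nut$ composition factors with support $\{0\}$, $\delt$ with support $Z_a$ for each $a$, and one with support $X$.}

\medskip
These factors are regular holonomic, being subquotients of $M:=\OO[f^{-1}]f^{-\al}$. This standard fact plays no role in the proof.

The problem goes back to T.~Bitoun and T.~Schedler \cite{BS}, who treated weighted homogeneous $f$, see also \cite{MO}. There are two proofs of Theorem~1 in \cite{Sa22}. The first rests on the description of $\D f^{-\al}/\D f^{-\al+1}$ by nearby cycles in \cite{Sa21}. The second \cite[\S4]{Sa22}, which extends an argument of Bitoun \cite{Bi}, is the simplest one we know of. It uses
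\begin{itemize}
\item[(a)] the intersection complex submodule of $M$ (or of $M/\OO$) and the vanishing of its top de Rham cohomology,
\item[(b)] the Bernstein-Sato equation, and Kashiwara's theorem \cite[Prop.\,6.2]{Ka} that $\D f^{-\al'}=\D[s]f^s/(s{+}\al')\D[s]f^s$ for $\al'\gg0$,
\item[(c)] Malgrange's identification \cite{Ma75} of the top de Rham cohomology of $\D[s]f^s$ with $\Ht$.
\end{itemize}

We keep the idea of \cite{Bi} and \cite[\S4]{Sa22} that lengths should be measured inside the top de Rham cohomology $H(M):=M/\sum_i\dd_{x_i}M$, and we dispense with (a), (b), and (c). In place of (b) and (c), we observe that $H(M)$ and $\G/N\G$ have {\it the same generators and relations\/} when $\al\notin\Z_{\les0}$. In place of (a), we use the explicit submodule
$$L:=\D J^pf^{-\al}\quad(p\gg0),$$
where $J$ is the Jacobian ideal. The Leibniz rule shows that $M/L$ is supported at $0$ and that $L$ maps to zero in $H(M)$. This gives $\ell(\D f^{-\al}/L)=\nut$. It also shows that $L$ is the {\it smallest\/} submodule with quotient supported at $0$, and $\ell(L)=r_f\delt+1$ is deduced from this minimality. The antecedents of the individual steps are listed in 3.1.

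Section 1 states the classical facts we assume and draws two easy consequences. Section 2 contains the proof of Theorem~1. Section 3 consists of a few remarks.

\sect{1. Preliminaries}
This section fixes the notation and collects what is needed about the Gauss-Manin system and about $\D$-modules. We write $\dd_i:=\dd_{x_i}$, $f_i:=\dd_if$, and $J:=(f_1,\dots,f_n)$. The ideal $J$ is primary to the maximal ideal $\mm\subset\OO$.

\head{1.1. Gauss-Manin systems.} On $\Hb:=\Omega^n_{X,0}/\rd f\wedge\rd\Omega^{n-2}_{X,0}$ one has the operators
$$t[\omega]=[f\omega],\qquad\dd_t^{-1}[\rd\eta]=[\rd f\wedge\eta].$$
The operator $\dd_t^{-1}$ is injective. The system $\G\supset\Hb$ is obtained by inverting it, and $[\dd_t,t]=1$ on $\G$. We assume the following classical properties of the filtration $V^{\be}=V^{\be}\G$, see \cite{Br}, \cite{Ma74}, \cite{SS}, \cite{Sa89}, or \cite[Ch.\,7 and 10]{He} (where the indices are shifted by $1$).
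\begin{itemize}
\item[(V1)] The filtration is decreasing and exhaustive, and its jumps form a discrete set. Each $V^{\be}$ is stable by $\dd_tt$. The space $\Gr_V^{\be}\G$ is finite dimensional, and $\dd_tt-\be$ is nilpotent on it.
\item[(V2)] For $\be>0$, we have $\dd_t^{-1}V^{\be}=V^{\be+1}$, and $V^{\be}$ has a finite $\C\{t\}$-basis on which $\dd_tt$ acts by a constant matrix with eigenvalues in $[\be,\be+1)$.
\item[(V3)] $\Hb\subset V^{>0}$, and hence $\Ht\subset V^{>0}$.
\end{itemize}
The first two express the regularity and quasi-unipotence of the Gauss-Manin connection, which already enter the definition (1). The third is Malgrange's positivity theorem \cite{Ma74}.

As a localization, $\G$ is the vector space generated by symbols $\dd_t^j[\omega]$ $(j\ges0)$, linear in $\omega\in\Omega^n_{X,0}$, subject to
$$\dd_t^j[\rd\eta]=\dd_t^{j+1}[\rd f\wedge\eta],\qquad\dd_t^j[\rd f\wedge\rd\zeta]=0.$$
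The second relation is the case $\eta=-\rd f\wedge\zeta$ of the first. Write $[g]:=[g\,\rd x_1\wedge\cdots\wedge\rd x_n]$ for $g\in\OO$. Then $g\tau^j\mapsto\dd_t^j[g]$ gives the usual presentation
$$\G=\OO[\tau]/R,\qquad R:={\rm span}_{\C}\bigl\{(\dd_ig)\tau^j-f_ig\,\tau^{j+1}\bigr\}_{g,i,j}.\leqno(1.1.1)$$

\head{Lemma 1.1.} {\it We have $V^{>\al}\subset N\G$, and the image of $\Hb$ in $\G/N\G$ has dimension $\nut$.}

\pf By (V1), $N$ is bijective on $\Gr_V^{\be}\G$ for $\be\ne\al$. Fix $\be>\max(\al,0)$. Then $N$ is injective on $\G/V^{\al}$ and bijective on $V^{>\al}/V^{\be}$. It is also bijective on $V^{\be}$. Indeed, if $A$ is the matrix in (V2), then $N$ acts on the coefficient of $t^j$ by $A+j-\al$, and these matrices have inverses which are bounded for $j\in\N$. Thus
$$V^{>\al}=NV^{>\al},\qquad V^{\al}\cap N\G=NV^{\al}.$$
So $\Gr_V^{\al}\G/N\Gr_V^{\al}\G=V^{\al}/NV^{\al}$ embeds in $\G/N\G$, and $\nut$ is the dimension of the image of $\Ht\cap V^{\al}$ in $\G/N\G$.

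The space $\Ht/(\Ht\cap V^{\al})$ is finite dimensional by (V1) and (V3). Since $N$ is injective on it, $N$ is also surjective on it. Hence $\Ht\cap V^{\al}$ and $\Ht$ have the same image in $\G/N\G$. This is also the image of $\Hb$, because $\dd_tt$ is a scalar on $\G/N\G$.\qed

\head{1.2. Punctual modules.} For a $\D$-module $T$, put $H(T):=T/\sum_i\dd_iT$. We call $T$ {\it punctual\/} if each of its elements is killed by a power of $\mm$, or equivalently of $J$. For such $T$, Kashiwara's equivalence \cite[Thm.\,1.6.1]{HTT} says that
$$T=\C[\dd_1,\dots,\dd_n]\otimes_{\C}T^0\quad\text{with}\quad T^0:=\{u\in T\mid\mm u=0\},$$
so that $T$ is a direct sum of $\dim T^0$ copies of the simple module $\D/\D\mm$. (The algebraic statement suffices, since $\OO$ acts on each element through Taylor polynomials.) In particular $T^0\to H(T)$ is bijective. Applying this to $T$ and to a submodule $T'\subset T$, we get
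$$\ell(T')=\dim_{\C}{\rm Im}\bigl(T'\to H(T)\bigr).\leqno(1.2.1)$$

We will also use the following, which is seen by differentiating an element of minimal order.
$$\begin{array}{l}\text{A nonzero ideal of a convergent power series ring is the unit ideal}\\ \text{if it is stable by all the partial derivatives.}\end{array}\leqno(1.2.2)$$
In particular, $\OO$ is a simple $\D$-module.

\sect{2. Proof of the main theorem}
We now prove Theorem~1. If $\al\in\Z_{\les0}$, then $\D f^{-\al}=\OO$ is simple and $\nut=0$ by (V3), so the theorem holds. {\it For the rest of this section we assume $\al\notin\Z_{\les0}$.} Recall that $M=\OO[f^{-1}]f^{-\al}$.

\head{2.1. Comparison of the presentations.} We first compute $H(M)$.

\head{Proposition 2.1.} {\it There is an isomorphism $H(M)\cong\G/N\G$ which sends the class of $gf^{-\al}$ to that of $[g]$ for every $g\in\OO$.}

\pf Since $N\dd_t^j[g]=\dd_t^{j+1}[fg]-(\al{+}j)\dd_t^j[g]$, we get from (1.1.1) that
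$$\G/N\G=\OO[\tau]/(R+R'),\qquad R':={\rm span}_{\C}\bigl\{fg\,\tau^{j+1}-(\al{+}j)g\,\tau^j\bigr\}_{g,j}.$$
Put $c_0:=1$ and $c_{j+1}:=(\al{+}j)c_j$. These numbers are nonzero, so the map
$$\phi:\OO[\tau]\to M,\qquad g\tau^j\mapsto c_j\,gf^{-\al-j}$$
is surjective. It kills $R'$. Modulo $R'$, every element is equal to a single term $g\tau^j$, and $\phi(g\tau^j)=0$ implies $g=0$. So ${\rm Ker}\,\phi=R'$. Finally
$$\phi\bigl((\dd_ig)\tau^j-f_ig\,\tau^{j+1}\bigr)=c_j\,\dd_i(gf^{-\al-j}),$$
and hence $\phi(R)=\sum_i\dd_iM$.\qed

\head{2.2. Powers of the Jacobian ideal.} For $p\in\N$, the ideal $J^{p+2}$ is spanned by the products $f_ig$ with $g\in J^{p+1}$, and such $g$ satisfy $\dd_ig\in J^p$. We use this twice.

\head{Lemma 2.2.} {\it {\rm(i)} For $k\in\N$ and $g\in J^{2k}$, we have $[g]\in V^{>k}$.

\noindent{\rm(ii)} If a $\D$-submodule $K\subset M$ contains $J^pf^{-\be}$ for some $p\in\N$ and some $\be\in(\al+\Z)\setminus\Z_{\les0}$, then $M/K$ is punctual.}

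\pf (i) By (1.1.1) we have $[f_ig]=\dd_t^{-1}[\dd_ig]$, so that $[J^{p+2}]\subset\dd_t^{-1}[J^p]$. Hence $[J^{2k}]\subset\dd_t^{-k}\Hb\subset V^{>k}$ by (V2) and (V3).

(ii) For $g\in J^{p+1}$ we have
$$\be f_ig\,f^{-\be-1}=(\dd_ig)f^{-\be}-\dd_i(gf^{-\be})\in K.$$
Since none of the numbers $\be+j$ $(j\in\N)$ vanishes, induction gives $J^{p+2j}f^{-\be-j}\subset K$ for all $j$. This is enough, as $M=\bigcup_j\OO f^{-\be-j}$.\qed

\head{2.3. Factors supported at the origin.} Put $L_p:=\D J^pf^{-\al}$, so that $L_0=\D f^{-\al}$. Fix $k\in\N$ with $k\ges\al$, and put $L:=L_{2k}$.

\head{Proposition 2.3.} {\it The module $L$ is the smallest submodule of $M$ with punctual quotient, and}
$$\ell(\D f^{-\al}/L)=\nut.\leqno(2.3.1)$$

\pf We have $\D=\OO+\sum_i\dd_i\D$. So Proposition~2.1 identifies the image of $L_p$ in $H(M)$ with the image of $[J^p]$ in $\G/N\G$. By Lemmas~1.1 and 2.2\,(i), this image has dimension $\nut$ for $p=0$, and is zero for $p\ges2k$.

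Let $p\ges2k$. Then $H(M/L_p)=H(M)$, and $M/L_p$ is punctual by Lemma~2.2\,(ii). Applying (1.2.1) to $L_0/L_p\subset M/L_p$, we get $\ell(L_0/L_p)=\nut$. This proves (2.3.1). Moreover this length is finite and independent of $p$, so $L_p=L$ for all $p\ges2k$. If $M/K$ is punctual, then $K$ contains $J^pf^{-\al}$ for $p\gg0$, and hence contains $L$.\qed

\medskip
It remains to find the composition factors of $L$. Note that $L$ is nonzero and has no $\OO$-torsion, so its support is $X$.

\head{2.4. Non-integral exponents.} Assume $\al\notin\Z$. We show that $L$ is simple. Given a nonzero submodule $K\subset L$, consider the nonzero ideal
$$I:=\{g\in\OO\mid gf^{j-\al}\in K\ \text{for some}\ j\in\Z\}.$$
It is stable by the $\dd_i$, since
$$(\dd_ig)f^{j+1-\al}=\dd_i(gf^{j+1-\al})-(j{+}1{-}\al)f_i\,gf^{j-\al}.$$
By (1.2.2), $K$ contains some $f^{j-\al}$. Then $M/K$ is punctual by Lemma~2.2\,(ii), and $K=L$ by Proposition~2.3. Together with (2.3.1), this proves Theorem~1 for $\al\notin\Z$.

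\head{2.5. Positive integral exponents.} Assume $\al\in\Z_{>0}$, so that $M=\OO[f^{-1}]$. We have $L\cap\OO\ne0$, and hence $\OO\subset L$ by (1.2.2). Since the singularity is isolated and $n\ges2$, the germ $f$ is reduced. So $f=q_1\cdots q_{r_f}$, where the $q_a$ are mutually prime irreducible equations of the $Z_a$. Put
$$S_a:=\bigl(L\cap\OO[q_a^{-1}]\bigr)/\OO\ \subset\ L/\OO.$$
The sum of the $S_a$ is direct by unique factorization. Each $S_a$ is nonzero, because $\mm^pq_a^{-1}\subset L$ for $p\gg0$, while $\mm^p\not\subset(q_a)$ as $n\ges2$. The support of $S_a$ is $Z_a$, since each nonzero element has annihilator $(q_a^m)$ for some $m\ges1$.

Choose arbitrary nonzero submodules $S'_a\subset S_a$, and let $K\subset L$ be the inverse image of $\bigoplus_aS'_a$. We claim that
$$K=L.\leqno(2.5.1)$$
Consider the ideal $I:=\{g\in\OO\mid g/f\in K\}$, which contains $f$, and let $W\subset Z$ be its zero locus. It has two properties.

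First, $\dim W<n-1$. Indeed, multiplying a nonzero element of $S'_a$ by a suitable power of $q_a$, we find $g/q_a\in K$ with $g\notin(q_a)$. Then $gf/q_a\in I$ does not vanish identically on $Z_a$.

Second, $I$ is stable by the vector fields $\xi_{ij}:=f_i\dd_j-f_j\dd_i$, because $\xi_{ij}f=0$.

Extending finitely many generators of $I$, we get an ideal sheaf for which both properties hold on a neighborhood of $0$. Let $z\in Z\setminus\{0\}$ be a point of this neighborhood, with $f_i(z)\ne0$, say. The $x_j$ $(j\ne i)$ are local coordinates on $(Z,z)$, and the $f_i^{-1}\xi_{ij}$ are the corresponding partial derivatives. The ideal $I\OO_{Z,z}$ is nonzero by the first property, so it is the unit ideal by the second and (1.2.2). Thus $W\subset\{0\}$. By the Nullstellensatz we have $J^pf^{-1}\subset K$ for some $p$. Now Lemma~2.2\,(ii) and Proposition~2.3 give (2.5.1).

Since the $S'_a$ were arbitrary, (2.5.1) shows that $L/\OO=\bigoplus_aS_a$ and that each $S_a$ is simple. So the composition factors of $L$ are $\OO,S_1,\dots,S_{r_f}$. In view of (2.3.1), Theorem~1 is now proved in all cases.\qed

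\sect{3. Remarks}
We close by indicating the origin of the ideas used above, and by noting a by-product.

\head{3.1. Relation to earlier work.} Counting punctual factors by their image in $H(M)$, and reducing this image to that of the generating $\OO$-module, are due to Bitoun \cite{Bi} for integral $\al$ and $n\ges3$, and to Saito \cite[\S4.1]{Sa22} in general. Both start from the intersection complex module, and Bitoun builds on Vilonen's description of it \cite{Vi}.

The map $\phi$ in 2.1 is Malgrange's correspondence $\delta(t{-}f)\mapsto f^s$ \cite{Ma75} evaluated at $s=-\al$. The coefficients $c_j$ appear in this role in \cite[\S2]{MP}. A variant of Proposition~2.1, with $\Hb[t^{-1}]$ instead of $\G$, is found in \cite[Rem.\,4.1c]{Sa22}, where injectivity is deduced from the theory of nearby cycles. For integral $\al$, the pole order filtration on $H(M)$ had been related to the Gauss-Manin connection by Karpishpan \cite{Kar}.

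Lemma~2.2\,(i) is the elementary estimate behind the known comparison of the $\mm$-adic and $\dd_t^{-1}$-adic topologies on $\Hb$, see \cite{Sch}. The vector fields $\xi_{ij}$ generate the Hamiltonian flow studied in \cite{BS}.

\head{3.2. Generators of the minimal submodule.} The proof shows that $L=\D J^{2k}f^{-\al}$ for {\it every\/} $k\in\N$ with $k\ges\al$ (assuming $\al\notin\Z_{\les0}$). For $\al=1$ one can do better. We have $[J]\subset\dd_t^{-1}\Hb\subset V^{>1}$, so the proof of Proposition~2.3 applies with $p=1$ and gives
$$L=\textstyle\sum_{i=1}^n\D\,(f_i/f).$$
This agrees with the theorem of Barlet and Kashiwara \cite{BK} that the classes of the $f_i/f$ lie in the intersection complex module. A short proof of the latter is given in \cite{LY}.

\end{document}
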